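\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tG}{\widetilde{G}}
\newcommand{\Bin}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}

\title{The isoperimetric constant of the random graph process:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isoperimetric constant $i(G)$ is the smallest number of outgoing
edges per vertex among nonempty sets containing at most half of the
vertices of $G$. Benjamini, Haber, Krivelevich and Lubetzky proved
that, with high probability, it coincides with the minimum degree
throughout the part of the random graph process in which the latter is
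$o(\log n)$, and they described the minimizing sets. We give a one-page
proof of their theorem, in which a single union bound over trees handles
all set sizes and all times. With other parameters, the same bound
extends the theorem to average degree $C\log n$ for every
$C<2/(1-\log 2)$, which is the optimal constant.
\end{abstract}

\section{Introduction}

For a set $S$ of vertices in an $n$-vertex graph $G=(V,E)$, write
$\partial S$ for the set of edges joining $S$ to $V\setminus S$. The
isoperimetric constant of $G$ is
$$ i(G)=\min\left\{\frac{|\partial S|}{|S|} ~:~ S\subset V,\ 1\le |S|\le n/2\right\}, $$
and we call a set attaining this minimum a \emph{minimizer}. Single
vertices show that $i(G)\le\delta(G)$, where $\delta(G)$ is the minimum
degree.

The constant $i(G)$ is a basic measure of expansion, and is tied to the
spectral gap of the Laplacian by the discrete Cheeger inequalities
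\cite{AM,Mohar}. For random $d$-regular graphs with $d$ large it is close
to $d/2$, by results of Bollob\'as \cite{BolReg} and Alon \cite{Alon}.
Graphs with a few vertices of unusually low degree can behave quite
differently, as Benjamini, Haber, Krivelevich and Lubetzky \cite{BHKL}
showed for the random graph process.

This process starts from the empty graph $\tG(0)$ on $n$ vertices and
inserts the $\binom n2$ possible edges in a uniformly random order;
$\tG(t)$ consists of the first $t$ of them. The first time at which the
minimum degree reaches $\ell$ is denoted by $\tau(\delta=\ell)$. As
usual, $\mathcal G(n,p)$ is the random graph whose edges appear
independently with probability $p$, and $\Bin(N,p)$ is a binomial
variable. An event holds \emph{with high probability} if its probability
tends to $1$ as $n\to\infty$. Logarithms are natural, and $n$ is assumed
to be large.

Section \ref{sec-1} contains a short proof of the main theorem of
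\cite{BHKL}. It is stated there for $\ell=o(\log n)$; the wider range
below comes at no cost.

\begin{theorem}\label{thm-1}
Let $\ell=\ell(n)$ be an integer with $0\le\ell\le\frac1{10}\log n$. With
high probability, the following holds for all
$t\in[0,\tau(\delta=\ell)]$ simultaneously. The graph $G=\tG(t)$ has
$i(G)=\delta(G)$, and if $\delta(G)\ge1$, then each of its minimizers is
an independent set of vertices of degree $\delta(G)$.
\end{theorem}

The condition $\delta(G)\ge1$ is not written in \cite{BHKL}, but some
restriction is necessary: at time $t=1$ the two ends of the only edge
form a minimizer. Our proof describes the minimizers at all times for
which the proof in \cite{BHKL} does; see Remark \ref{rem-zero}.

The original proof locates each hitting time $\tau(\delta=d)$ in a narrow
window. It shows that vertices of low degree stay far apart during that
window and that small subgraphs are sparse, and uses these facts to rule
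out a minimal counterexample of size at most $n^{1/4}$. Larger sets are
treated in two further ranges. We need none of these steps. It suffices
to consider connected sets, and these are so few that one first moment
estimate, over one wide window, excludes all of them except single
vertices.

The ingredients are well known. The reduction to connected sets is
standard (see, e.g., \cite[Lemma B.1]{CSZ} for conductance), and counting
such sets by their spanning trees goes back to the study of components by
Erd\H{o}s and R\'enyi \cite{ER}. The closest argument we know is that of
Fountoulakis and Reed \cite[Lemma 2.2]{FR}. They multiply the expected
number of trees by a binomial tail, as we do, to get
$|\partial S|\ge\varepsilon np|S|$ for connected sets of size at least
$c\log n/(np)$ and at most half the volume in the giant component of
$\mathcal G(n,p)$, where $c$ is a large constant. Tree counts also appear
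in hitting time results for $k$-connectivity, such as that of Diskin and
Geisler \cite{DG}. We add two observations. Near the connectivity
threshold the count works all the way down to $|S|=2$, and so determines
$i(G)$ exactly. Moreover, one may test the connectivity of $S$ at the
\emph{end} of a time window and its boundary at the \emph{beginning},
which settles all intermediate times at once.

In Section \ref{sec-2}, which is not needed for Theorem \ref{thm-1}, we
use the same count to find how long the equality persists. Put
$\beta=2/(1-\log2)\approx6.52$.

\begin{theorem}\label{thm-2}
Let $C>0$ be fixed.
\begin{enumerate}
\item[(i)] If $C<\beta$, then with high probability the conclusion of
Theorem \ref{thm-1} holds for all $t\le\frac C2 n\log n$.
\item[(ii)] If $C>\beta$, then with high probability
$G\sim\mathcal G(n,C\frac{\log n}{n})$ has $\delta(G)=\Theta(\log n)$,
and all sets $S$ of size $\lfloor n/2\rfloor$ have
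$|\partial S|/|S|=(\rho(C)+o(1))\delta(G)$. Here $\rho(C)<1$, and
$\rho(C)\to\frac12$ as $C\to\infty$.
\end{enumerate}
\end{theorem}

Part (i) was suggested in the concluding section of \cite{BHKL}, and we
are not aware of an earlier proof. Part (ii) is essentially the second
theorem of \cite{BHKL}; we include it, with their argument, to show that
(i) is sharp. The constant $\beta$ marks the point where the minimum
degree passes half the average degree. For the same reason it appears in
the work of Gao, P\'erez-Gim\'enez and Sato \cite{GPS} on packing
spanning trees.

\section{The behavior of $i(G)$ when $\delta\le\frac1{10}\log n$}\label{sec-1}

\subsection{Proof of Theorem \ref{thm-1}}

Give the pairs of vertices independent uniform labels in $[0,1]$, and let
$G_s\sim\mathcal G(n,s)$ consist of the pairs with label at most $s$. As
$s$ grows, $G_s$ runs through the random graph process. Set
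$$ p=0.9\,\frac{\log n}{n}~,\qquad q=2p~,\qquad L=\frac{\log n}{10}~, $$
and note that $10^L\le n^{1/4}$. For $0<x\le1$, Markov's inequality
applied to $x^{\Bin(N,s)}$ gives
\begin{equation}\label{eq-tail}
\Pr[\Bin(N,s)\le m]\le x^{-m}(1-s+sx)^N\le x^{-m}\e^{-(1-x)Ns}~.
\end{equation}
The only information we need about degrees is the following standard
fact, which is verified in Section \ref{sec-window}.

\begin{proposition}\label{prop-window}
With high probability, $\delta(G_p)=0$ and $\delta(G_q)>L$.
\end{proposition}

A set of vertices is \emph{connected} in a graph if it induces a
connected subgraph.

\begin{lemma}\label{lem-trees}
With high probability, every set $T$ with $2\le|T|\le n/2$ that is
connected in $G_q$ has more than $L|T|$ boundary edges in $G_p$.
\end{lemma}

\begin{proof}
By Cayley's formula, a given set of size $k$ is connected in $G_q$ with
probability at most $k^{k-2}q^{k-1}$. This event depends only on the
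labels inside the set, so it is independent of the boundary in $G_p$.
Since $\binom nk k^{k-2}q^{k-1}\le(\e nq)^k/q\le n(\e nq)^k$, the
expected number of sets violating the lemma is at most
\begin{equation}\label{eq-count}
\sum_{2\le k\le n/2} n(\e nq)^k\,\Pr\big[\Bin(k(n-k),p)\le Lk\big]~.
\end{equation}
By \eqref{eq-tail} with $x=1/10$, the probability here is at most
$n^{k/4-0.81k(1-k/n)}$. Furthermore,
$$ 0.81\,k(1-k/n)\ge1+0.3k\qquad\text{for }2\le k\le n/2~, $$
because the left side is concave in $k$ and the inequality holds at both
endpoints. Hence \eqref{eq-count} is at most
$\sum_{k\ge2}\big(5n^{-1/20}\log n\big)^k=o(1)$.
\end{proof}

\begin{claim}\label{claim-comp}
Suppose that every connected set $T$ in a graph $G$ with
$2\le|T|\le n/2$ has $|\partial T|>\delta(G)|T|$. Then $i(G)=\delta(G)$,
and every minimizer is an independent set of vertices of degree
$\delta(G)$.
\end{claim}

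\begin{proof}
Let $1\le|S|\le n/2$, and let $T_1,\dots,T_r$ be the components of the
subgraph induced on $S$. No edge joins two of them, so
$$ |\partial S|=\sum_j|\partial T_j|\ge\sum_j\delta(G)|T_j|=\delta(G)|S|~. $$
Equality holds exactly when each $T_j$ is a single vertex of degree
$\delta(G)$.
\end{proof}

Now assume the conclusions of Proposition \ref{prop-window} and Lemma
\ref{lem-trees}, and let $G=\tG(t)$ with $t\le\tau(\delta=\ell)$. One
edge raises the minimum degree by at most one, so
$\delta(G)\le\ell\le L<\delta(G_q)$. As the graphs of the process are
nested, $G\subseteq G_q$. If $G\subsetneq G_p$, then $i(G)=\delta(G)=0$
and there is nothing more to prove. Otherwise
$G_p\subseteq G\subseteq G_q$. A connected set $T$ in $G$ with
$2\le|T|\le n/2$ is then connected in $G_q$, so it has more than
$L|T|\ge\delta(G)|T|$ boundary edges in $G_p$, and hence in $G$. Claim
\ref{claim-comp} completes the proof. \qed

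\begin{remark}\label{rem-zero}
The proof describes the minimizers from $G_p$ onwards, that is, from time
$(0.45+o(1))n\log n$, even while isolated vertices remain. The argument
of \cite{BHKL} starts at time $(\frac12-o(1))n\log n$.
\end{remark}

\subsection{Proof of Proposition \ref{prop-window}}\label{sec-window}

The number $X$ of isolated vertices in $G_p$ has mean
$\mu=n(1-p)^{n-1}=n^{0.1+o(1)}$, and
$\E X(X-1)=n(n-1)(1-p)^{2n-3}\le\mu^2/(1-p)$. By Chebyshev's inequality,
$\Pr[X=0]\le1/\mu+p/(1-p)=o(1)$. For $G_q$, a union bound and
\eqref{eq-tail} with $x=1/10$ give
$\Pr[\delta(G_q)\le L]\le n\cdot n^{1/4}\cdot n^{-1.62+o(1)}=o(1)$. \qed

\section{The behavior of $i(G)$ when $\delta=\Theta(\log n)$}\label{sec-2}

For $0<a\le c$ let $I(c,a)=c-a+a\log(a/c)$. This function increases in
$c$, decreases in $a$, and satisfies $I(kc,ka)=kI(c,a)$. Taking $x=a/c$
in \eqref{eq-tail} gives
\begin{equation}\label{eq-rate}
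\Pr[\Bin(N,s)\le a\log n]\le n^{-I(c,a)}\qquad\text{whenever }Ns=c\log n~.
\end{equation}
For $c>1$ define $f(c)\in(0,c)$ by $I(c,f(c))=1$, or equivalently
$I(1,f(c)/c)=1/c$. Since $I(1,\cdot)$ is a decreasing bijection of
$(0,1)$, the ratio $f(c)/c$ increases continuously from $0$ to $1$ as $c$
runs over $(1,\infty)$. It equals $\frac12$ at $c=\beta$. The next fact
is classical (cf.\ \cite[Chapter 3]{RG}).

\begin{proposition}\label{prop-degree}
Fix $c>1$ and let $s=c\log n/n$. With high probability,
$\delta(G_s)=(f(c)+o(1))\log n$.
\end{proposition}

\begin{proof}
Fix $0<a<c$, let $m=\lfloor a\log n\rfloor$, and let $X$ count the
vertices of degree at most $m$. A given vertex is counted with
probability $\pi=n^{-I(c,a)+o(1)}$: the upper bound follows from
\eqref{eq-rate}, and the lower bound from Stirling's formula applied to
$\binom{n-1}{m}s^m(1-s)^{n-1-m}$. If $a<f(c)$, then $\E X\to0$, so $X=0$
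with high probability. If $a>f(c)$, then $\E X\to\infty$. Ignoring the
edge between them, two given vertices are both counted with probability
at most $\Pr[\Bin(n-2,s)\le m]^2\le\pi^2/(1-s)^2$. So in this case $X>0$
with high probability, by Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
(i) Fix $c\in(1,\beta)$, so that $f(c)<c/2$. By continuity there are
constants $1<c_1<c<c_2$ and $a$ such that
$$ f(c_2)<a<c_1/2\qquad\text{and}\qquad I(c_1,a)>3/4~. $$
We repeat the count \eqref{eq-count} with $p=c_1\log n/n$,
$q=c_2\log n/n$ and $L=a\log n$. By \eqref{eq-rate},
$$ n\Pr\big[\Bin(k(n-k),p)\le Lk\big]\le n^{1-kI(c_1(1-k/n),\,a)}~. $$
For $2\le k\le\sqrt n$ this is at most $n^{1-3k/4}\le n^{-k/4}$. For
$\sqrt n<k\le n/2$ it is at most $n^{1-\gamma k}\le n^{-\gamma k/2}$,
where $\gamma=I(c_1/2,a)>0$. As $\e nq=O(\log n)$, the sum
\eqref{eq-count} is $o(1)$, and Lemma \ref{lem-trees} holds for these
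parameters. Also $\delta(G_q)\le L$ with high probability, by Proposition
\ref{prop-degree}. Thus, with high probability, Claim \ref{claim-comp}
applies to $G_s$ for all $s\in[p,q]$.

Choose $c_0>1$ with $f(c_0)<1/10$, and $C'$ with
$\max\{c_0,C\}<C'<\beta$. By Proposition \ref{prop-degree}, Theorem
\ref{thm-1} with $\ell=\lfloor\frac1{10}\log n\rfloor$ covers all $G_s$
with $s\le c_0\log n/n$. Finitely many of the intervals $(c_1,c_2)$ above
cover $[c_0,C']$, so with high probability the conclusion holds up to
$G_{C'\log n/n}$. With high probability this graph has more than
$\frac C2n\log n$ edges.

(ii) If $|S|=\lfloor n/2\rfloor$, then $|\partial S|$ is binomial with
mean $\mu=(\frac C2+o(1))|S|\log n$. Let $\eta=(\log n)^{-1/4}$. By
Chernoff's inequality, $|\partial S|$ differs from $\mu$ by more than
$\eta\mu$ with probability at most $2\e^{-\eta^2\mu/3}=o(2^{-n})$. Hence,
with high probability, all such sets have
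$|\partial S|/|S|=(\frac C2+o(1))\log n$. Proposition \ref{prop-degree}
now gives the assertion with $\rho(C)=C/(2f(C))$.
\end{proof}

\section{Concluding remarks}

The count \eqref{eq-count} shows why single vertices are special. When
the average degree is about $\log n$, there are in expectation at most
$n^{1+o(1)}$ connected sets of a fixed size $k$, and each has
$o(\log n)$ boundary edges with probability $n^{-k+o(1)}$. These
exponents balance only at $k=1$. At $k=2$ there is already a power of $n$
to spare, and this is what allows us to ignore the precise location of
the hitting times.

Theorem \ref{thm-2} determines the end of the period in which
$i(G)=\delta(G)$ only to first order. It does not give the lower order
terms, nor does it describe the minimizers at times
$(\frac\beta2+o(1))n\log n$, where single vertices and bisections have
asymptotically the same ratio.

\end{document}
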